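# Banach cocycles that are bounded on a positive proportion of periodic orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalinin and Sadovskaya proved that a Hölder Banach cocycle over a hyperbolic system is uniformly quasiconformal, bounded or precompact if its values at all periodic points are. We show that a positive proportion of the periodic points suffices, along an arbitrary infinite set of periods. The conclusion then holds at every point for those times. In finite dimension it extends to all times. In infinite dimension we determine exactly the sets of periods for which boundedness and quasiconformality always extend to all times. No fiber bunching is assumed, and the proportion cannot be allowed to tend to zero at any rate. We also construct Hölder invariant norms without norm precompactness, and show that boundedness alone does not yield them.

## 1. Introduction

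### Setting

As in [KS], $(X,f)$ is a transitive Anosov diffeomorphism of a compact connected manifold, a topologically mixing locally maximal hyperbolic set, or a mixing subshift of finite type. Let $V\ne 0$ be a Banach space. The group $GL(V)$ carries the complete metric $d(T,T')=\|T-T'\|+\|T^{-1}-T'^{-1}\|$. Put $Q(T)=\|T\|\,\|T^{-1}\|$.

Let $A:X\to GL(V)$ be $\beta$-Hölder, $0<\beta\le1$. It generates the cocycle
$$A^0_x=I,\qquad A_x^n=A(f^{n-1}x)\cdots A(x),\qquad A_x^{-n}=(A^n_{f^{-n}x})^{-1}\qquad(n\ge1).$$
For $\mathcal N\subset\mathbb Z$ write $\mathcal A(\mathcal N)=\{A_x^n:x\in X,\ n\in\mathcal N\}$.

We use four notions of a *small* set $\Omega\subset GL(V)$:

* **(Q)** *uniformly quasiconformal*: $\sup_{T\in\Omega}Q(T)<\infty$;
* **(B)** *bounded*: $\sup_{T\in\Omega}\|T^{\pm1}\|<\infty$;
* **(S)** *strongly precompact*: $\{T^{\pm1}v:T\in\Omega\}$ has compact closure for every $v\in V$;
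* **(K)** *precompact*: $\Omega$ has compact closure in $(GL(V),d)$.

Each notion implies the one above it. Each class contains the compact sets and is stable under subsets, closures, inverses, finite unions and products $\Omega_1\Omega_2$.

Fix any Hölder function $\psi:X\to\mathbb R$, and let $\mu$ be its equilibrium state. Write $S_n\psi=\sum_{i=0}^{n-1}\psi\circ f^i$. For large $n$, define a probability measure on $\operatorname{Fix}(f^n)$ by
$$\nu_n\{p\}=Z_n^{-1}e^{S_n\psi(p)},\qquad Z_n=\sum_{p=f^np}e^{S_n\psi(p)} .$$
For $\psi=0$ this is normalized counting measure.

### Previous results

The main theorem of Kalinin and Sadovskaya [KS] has two parts.

1. If $\{A^n_p:f^np=p,\ n\ge1\}$ is small in the sense (Q), (B) or (K), then so is $\mathcal A(\mathbb Z)$.
2. If $\mathcal A(\mathbb Z)$ is precompact, then the cocycle is isometric for a Hölder family of norms.

This extends finite-dimensional results of [K, KS1, LW]. The hypothesis of part 1 involves every periodic point.

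For real-valued cocycles over transitive Anosov diffeomorphisms, Dilsavor and Marshall Reber [DMR] proved a positive proportion Livšic theorem. It says that a Hölder function $\varphi$ with $\limsup_n\nu_n\{S_n\varphi=0\}>0$ is a coboundary. Their proof uses the central limit theorem.

Butler [Bu] proved, without fiber bunching, that measurable invariant conformal structures of matrix cocycles are continuous. Zou and Cao [ZC] proved a similar regularity theorem for Banach coboundaries. These results start from an invariant measurable object. Bochi and Garibaldi [BG] constructed extremal norms for finite-dimensional cocycles under fiber bunching and irreducibility assumptions.

### New results

To my knowledge, Theorems A and B are new even for general Hölder $GL(2,\mathbb R)$-cocycles.

**Theorem A.** *Fix one of the four meanings of "small", and let $\mathcal N\subset\mathbb N$ be any infinite set. The following are equivalent.*

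1. *There is a small set $\Omega$ with $\liminf_{\mathcal N\ni n\to\infty}\nu_n\{p:A^n_p\in\Omega\}>0$.*
2. *There is a closed small set $\Omega$ with $\liminf_{\mathcal N\ni n\to\infty}\mu\{x:A^n_x\in\Omega\}>0$.*
3. *The set $\mathcal A(\mathcal N)$ is small.*

Call $\mathcal N$ a *basis* if there is $h$ such that every integer is a sum of at most $h$ elements of $\pm\mathcal N\cup\{\pm1\}$. The primes and the $k$-th powers are bases. So is every set of positive upper density, because its difference set has bounded gaps.

**Theorem B.** *Suppose the conditions of Theorem A hold. Then $\mathcal A(\mathbb Z)$ is small in each of the following cases:*

* *(a) $\mathcal N$ is a basis;*
* *(b) $\{A_p^n:n\ge0\}$ is small for at least one point $p\in X$;*
* *(c) $\dim V<\infty$.*

Part 1 of [KS] is the case $\mathcal N=\mathbb N$ with proportion one. By (c), a Hölder matrix cocycle is uniformly quasiconformal as soon as $\limsup_n\nu_n\{Q(A^n_p)\le C\}>0$ for some $C$.

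The next theorem improves part 2 of [KS]. As there, a family of equivalent norms $|\cdot|_x$ is called continuous, or Hölder, with respect to the distance $\sup_{v\ne0}\big|\log(|v|_x/|v|_y)\big|$. Call an operator $T$ *weakly recurrent* if the vectors $v$ that lie in the weak closure of $\{T^jv:j\ge1\}$ are dense in $V$.

**Theorem C.** *Suppose $\sup\{\|A^n_x\|:x\in X,\ n\ge0\}<\infty$.*

* *(a) There is a $\beta$-Hölder family of norms with $|A(x)v|_{fx}\le|v|_x$ for all $x$ and $v$.*
* *(b) If the periodic points $p=f^kp$ with $A^k_p$ weakly recurrent are dense in $X$, then $|A(x)v|_{fx}=|v|_x$ for all $x$ and $v$. This holds in particular if $\mathcal A(\mathbb Z)$ is strongly precompact.*

Strong precompactness is much weaker than precompactness. For example, the powers of a diagonal unitary operator on $\ell^2$ with eigenvalues dense in the circle satisfy (S) but not (K).

**Corollary.** *Suppose $\limsup_n\nu_n\{p:A^n_p=I\}>0$. Then $\mathcal A(\mathbb Z)$ is precompact and the cocycle is isometric for a Hölder family of norms. If moreover $A$ takes values in a closed subgroup $G$ with no nontrivial compact subgroup, then $A(x)=C(fx)C(x)^{-1}$ for a Hölder map $C:X\to GL(V)$.*

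For $G=\mathbb R_{>0}$ this recovers the theorem of [DMR] quoted above. It also applies to non-abelian groups, such as the upper triangular matrices with positive diagonal.

The last theorem shows that these results are sharp.

**Theorem D.** *Let $f$ be the full shift on two symbols, $\psi=0$ and $V=\ell^2$. There are cocycles, with $A(x)$ depending only on $x_0$, of the following kinds.*

* *(a) Given any sequence $\varepsilon_n\to0$: for some compact $\Omega$ one has $\nu_n\{A^n_p\in\Omega\}\ge\varepsilon_n$ for all large $n$, yet $\max_xQ(A^n_x)\to\infty$.*
* *(b) Given any $\mathcal N$ that is not a basis: $\mathcal A(\mathcal N)$ is bounded, yet $\mathcal A(\mathbb Z)$ is not uniformly quasiconformal.*
* *(c) $\mathcal A(\mathbb Z)$ is bounded, yet the cocycle is not isometric for any continuous family of norms.*

The closing argument of [KS] does not apply to Theorem A, because the periodic point it produces need not be one of the given ones. We replace it by a probabilistic argument (Section 3), which finds a point with a bounded value in every cylinder of length $n\in\mathcal N$. Fiber bunching is deduced only after that.

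## 2. Preliminaries

### Coding

We use the following standard facts; see [Bow, Chapters 1, 3, 4] and [KH, §§18.7, 20.3]. There are a mixing subshift of finite type $\Sigma$ and a Hölder semiconjugacy $\pi$ from $\Sigma$ onto $X$. The image of each set $\{x_0=\text{const}\}$ has diameter less than an expansivity constant. The measure $\mu$ is the image of the Gibbs measure $\hat\mu$ of $\psi\circ\pi$, which is mixing.

Call $[x]_n=\{y\in\Sigma:y_i=x_i,\ 0\le i<n\}$ an *$n$-cylinder*. With $P$ the pressure, and up to uniform multiplicative constants,
$$\hat\mu([x]_n)\asymp e^{S_n\psi(\pi x)-nP},\qquad Z_n\asymp e^{nP}\quad(n\text{ large}).$$

Choose a lift $\hat p$ of each $p\in\operatorname{Fix}(f^n)$. By expansivity the cylinders $[\hat p]_n$ are distinct, and $\hat\mu([\hat p]_n)\asymp\nu_n\{p\}$. Removing finitely many elements from $\mathcal N$ does not affect Theorem A. Hence each of its conditions 1 and 2 implies the following.

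$(*)$ *There is $c>0$ such that, for every $n\in\mathcal N$, the $n$-cylinders containing some $x$ with $A^n_{\pi x}\in\Omega$ have total measure at least $c$.*

Condition 3 trivially implies 1 and 2. So it suffices to deduce 3 from $(*)$. **Until the end of the proof of Theorem A we work on $\Sigma$**, writing $f,A,\mu$ for the shift, $A\circ\pi$ and $\hat\mu$.

There are constants $a,H>0$ and $0<\theta<1$ such that $\|A(x)^{\pm1}\|\le e^a$ and
$$d(A(x),A(y))\le H\theta^j\quad\text{whenever } x_i=y_i \text{ for }|i|\le j .$$
Choose $t$ so that any two admissible words can be joined by a word of length $t$. The Gibbs property gives $\kappa\ge1$ such that
$$\mu(U\cap f^{-n}W)\le\kappa\,\mu(U)\mu(W),\qquad \mu(U\cap f^{-n-t}W)\ge\kappa^{-1}\mu(U)\mu(W)\tag{2.1}$$
whenever $U$ is a union of $n$-cylinders and $W$ is a union of $k$-cylinders, for any $n,k\ge1$.

### Two elementary inequalities

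Suppose $u_{n+k}\le u_n+u_k\circ f^n$ and $|u_n|\le bn$. Then
$$u_n\le\tfrac1kS_nu_k+3bk\qquad(n\ge0,\ k\ge1).\tag{2.2}$$
This is trivial for $n<k$. Otherwise, for each residue modulo $k$, cut $[0,n)$ into blocks of length $k$ starting at that residue and two end pieces of length less than $k$. Averaging over the residues gives $u_n\le\frac1k\sum_{s=0}^{n-k}u_k\circ f^s+2bk$, which implies (2.2).

Next let $M\ge1$, and suppose every product $T_j\cdots T_i$ of consecutive operators among $T_1,\dots,T_n$ has norm at most $M$. Then
$$\|(T_n+E_n)\cdots(T_1+E_1)-T_n\cdots T_1\|\le M\Big(\prod_{i=1}^n(1+M\|E_i\|)-1\Big).\tag{2.3}$$
Indeed, a term of the expansion with $r$ factors $E_i$ contains at most $r+1$ blocks of consecutive factors $T_i$.

## 3. From positive measure to every cylinder

A *length cocycle* is a sequence of Borel functions $\ell_n:\Sigma\to[0,\infty)$, $n\ge0$, with two properties:

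* $\ell_n\le bn$ for some constant $b$;
* each of the three numbers $\ell_{n+k}(x)$, $\ell_n(x)$, $\ell_k(f^nx)$ is at most the sum of the other two.

The basic example is $q_n(x)=\log Q(A^n_x)$. Write $\ell_n^-(x)$ and $\ell_n^+(x)$ for the infimum and supremum of $\ell_n$ on $[x]_n$.

**Proposition 1.** *Let $(\ell_n)$ be a length cocycle such that*
$$\lim_{L\to\infty}\ \sup_n\ \mu\{\ell_n^+-\ell_n^->L\}=0.\tag{3.1}$$
*Suppose there are $R,c>0$ and an infinite set $\mathcal N$ with $\mu\{\ell_n^-\le R\}\ge c$ for all $n\in\mathcal N$. Then $\sup\{\ell_n^-(x):x\in\Sigma,\ n\in\mathcal N\}<\infty$.*

*Proof.* By (3.1), after increasing $R$ and halving $c$, we may assume that $\mu\{\ell_n^+\le R\}\ge c$ for $n\in\mathcal N$.

**Step 1: tightness along $\mathcal N$.** We show that
$$\lim_{r\to\infty}\ \sup_{k\in\mathcal N}\ \mu\{\ell_k>r\}=0.\tag{3.2}$$
The idea comes from Csiszár's zero–one law for concentration functions of independent products [C].

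Put
$$\alpha=\sup_r\ \limsup_{n\to\infty}\ \mu\{\ell_n\le r\}\ \ge c,$$
where $n$ runs over all of $\mathbb N$. Take $\varepsilon>0$ so small that $\eta:=3\varepsilon/\alpha<c/\kappa$. Fix $r$ and $L$ with
$$\limsup_n\mu\{\ell_n\le r\}>\alpha-\varepsilon,\qquad\sup_n\mu\{\ell_n^+-\ell_n^->L\}<\varepsilon .$$

Let $k\in\mathcal N$. Choose $n$ such that
$$\mu\{\ell_{n+t+k}\le r\}>\alpha-\varepsilon,\qquad\mu\{\ell_n\le r+b(t+k)+L\}<\alpha+\varepsilon .$$
This is possible because the first inequality holds for infinitely many $n$ and the second for all large $n$. The set
$$E=\{\ell_{n+t+k}\le r\}\cap\{\ell_n^+-\ell_n^-\le L\}$$
has measure greater than $\alpha-2\varepsilon>0$. On every $n$-cylinder meeting $E$ we have $\ell_n\le r+b(t+k)+L$, so these cylinders have total measure less than $\alpha+\varepsilon$. Hence one of them, say $U$, satisfies
$$\mu(U\setminus E)\le\frac{3\varepsilon}{\alpha+\varepsilon}\,\mu(U)\le\eta\,\mu(U).\tag{3.3}$$

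By (2.1), the set $U\cap f^{-n-t}\{\ell_k^+\le R\}$ has measure at least $(c/\kappa)\mu(U)>\eta\,\mu(U)$. It therefore contains a point of $E$. At that point $\ell_n\le r+R+bt$, so $\ell_n\le r+R+bt+L$ on all of $U$. Consequently every $y\in U\cap E$ satisfies
$$\ell_k(f^{n+t}y)\le\ell_{n+t+k}(y)+\ell_n(y)+bt\le r':=2r+R+2bt+L .$$
Thus $U\cap f^{-n-t}\{\ell_k^->r'\}\subset U\setminus E$. By (2.1) and (3.3), $\mu\{\ell_k^->r'\}\le\kappa\eta$. It follows that
$$\mu\{\ell_k>r'+L\}\le 3\kappa\varepsilon/\alpha+\varepsilon .$$
Since $r'+L$ does not depend on $k$, and $\varepsilon$ is arbitrarily small, (3.2) follows.

**Step 2: every cylinder.** Let $\mathcal N'$ consist of $\mathcal N$ and of all positive integers $n-s-m$ with $n,s,m\in\mathcal N$. We have
$$\ell_{n-s-m}\circ f^{s+m}\le\ell_n+\ell_s+\ell_m\circ f^s .$$
So (3.1), (3.2) and the invariance of $\mu$ give a number $r$ with
$$\mu\{\ell_j^+>r\}\le\frac1{8\kappa}\qquad\text{for all }j\in\mathcal N'.\tag{3.4}$$

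Fix $m\in\mathcal N$ and an $m$-cylinder $W$. We show that $\ell_m^-\le3r$ on $W$.

By mixing there is a finite set $F\subset\mathcal N$ with $|F|\mu(W)\ge32$ and
$$\mu(f^{-s}W\cap f^{-s'}W)\le\big(1+\tfrac1{32}\big)\mu(W)^2\qquad\text{for distinct }s,s'\in F .$$
The function
$$h=\frac1{|F|\mu(W)}\sum_{s\in F}\mathbf 1_W\circ f^s$$
then has mean $1$ and variance at most $1/16$. In particular $\|h-1\|_{L^1}\le1/4$.

Take $n\in\mathcal N$ with $n>m+\max F$. Then $\int_{\{\ell_n>r\}}h\,d\mu\le\frac18+\frac14$, so for some $s\in F$,
$$\mu\big(f^{-s}W\cap\{\ell_n>r\}\big)\le\tfrac38\,\mu(W).$$
By (2.1) and (3.4), each of the sets
$$\{\ell_s^+>r\}\cap f^{-s}W,\qquad f^{-s}W\cap f^{-s-m}\{\ell^+_{n-s-m}>r\}$$
has measure at most $\frac18\mu(W)$. Hence some $x\in f^{-s}W$ lies in none of these three sets. Then $f^sx\in W$ and
$$\ell_m(f^sx)\le\ell_s(x)+\ell_n(x)+\ell_{n-s-m}(f^{s+m}x)\le3r.\qquad\square$$

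## 4. Variation of the cocycle on cylinders

For an ergodic invariant probability measure $\rho$ on $\Sigma$, put
$$\lambda(\rho)=\lim_n\frac1n\int q_n\,d\rho\ \ge0 .$$
The next lemma is a version, for whole cylinders, of the periodic approximation of exponents in [K, KS2].

**Lemma 2.** *For $\rho$-almost every $x$, $\ \liminf_n\frac1nq_n^-(x)\ge\lambda(\rho)$.*

*Proof.* Let $u_n(x)=\log\|A^n_x\|$, $\chi_k=\frac1k\int u_k\,d\rho$ and $\chi=\lim\chi_k=\inf\chi_k$. It suffices to prove that, almost everywhere,
$$\liminf_n\frac1n\inf_{y\in[x]_n}u_n(y)\ge\chi.\tag{4.1}$$
Indeed, (4.1) then also applies to the cocycle on $V^*$ generated by $(A(x)^{-1})^*$, whose $n$-th iterate has norm $\|(A_x^n)^{-1}\|$. Adding the two inequalities gives the lemma.

Multiplying $A$ by a constant, assume $\chi=0$. Take $x$ such that $u_n(x)=o(n)$ and, for every $k$, the Birkhoff averages of $u_k$ at $x$ converge to $k\chi_k$. Almost every $x$ qualifies, by the theorems of Kingman and Birkhoff. Put
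$$M_n=\max_{0\le i\le j\le n}\|A^{j-i}_{f^ix}\|\ \ge1 .$$
By (2.2), $\log M_n\le n\chi_k+o(n)$ for every $k$. Hence $M_n=e^{o(n)}$.

Fix $0<\varepsilon<1/2$, let $s=\lfloor\varepsilon n\rfloor$, and let $y\in[x]_n$. For $s\le i<n-s$ we have $\|A(f^iy)-A(f^ix)\|\le H\theta^s$. By (2.3), uniformly in $y$,
$$\|A^{n-2s}_{f^sy}-A^{n-2s}_{f^sx}\|\le M_n\big((1+M_nH\theta^s)^n-1\big)\le\theta^{\varepsilon n}e^{o(n)} .$$
On the other hand, $\|A^{n-2s}_{f^sx}\|\ge\|A_x^n\|/M_n^2\ge e^{-o(n)}$. Therefore $\|A^{n-2s}_{f^sy}\|\ge e^{-o(n)}$, and so $\|A^n_y\|\ge e^{-2a\varepsilon n-o(n)}$. Letting $\varepsilon\to0$ proves (4.1). $\square$

The next lemma uses the standard approximants of stable and unstable holonomies; compare [V].

**Lemma 3.**

* *(a) If $\lambda(\mu)=0$, then $(q_n)$ satisfies (3.1).*
* *(b) If $\lambda(\rho)=0$ for every ergodic $\rho$, then there is a compact set $\mathcal H\subset GL(V)$ such that $A^n_y\in\mathcal HA^n_x\mathcal H$ whenever $y\in[x]_n$, $n\ge1$.*

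*Proof.* For $j\ge0$ define
$$H_j^s(y,z)=(A_z^j)^{-1}A_y^j\quad\text{if }y_i=z_i\text{ for all }i\ge0,$$
$$H^u_j(y,z)=(A_z^{-j})^{-1}A_y^{-j}\quad\text{if }y_i=z_i\text{ for all }i<0 .$$
These are continuous maps on compact sets of pairs, and exchanging $y$ and $z$ inverts them. We have
$$H^s_{j+1}=\big(I+(A_z^j)^{-1}E_jA_z^j\big)H_j^s,\qquad E_j=A(f^jz)^{-1}A(f^jy)-I ,$$
and $\|E_j\|\le C_0\theta^j$ with $C_0=e^aH$. This and the same computation in negative time give
$$\|H^s_{j+1}(H^s_j)^{-1}-I\|\le C_0\theta^je^{q_j(z)},\qquad\|H^u_{j+1}(H^u_j)^{-1}-I\|\le C_0\theta^je^{q_j(f^{-j}z)}.\tag{4.2}$$
Given $y\in[x]_n$, define $z\in\Sigma$ by $z_i=x_i$ for $i<n$ and $z_i=y_i$ for $i\ge0$. Then
$$A_y^n=H_n^u(f^nx,f^nz)\;A_x^n\;H_n^s(y,z).\tag{4.3}$$

(a) Put
$$\Phi^+(x)=\sum_{j\ge0}\theta^je^{q_j^+(x)},\qquad\Phi^-(x)=\sum_{j\ge0}\theta^je^{q_j^+(f^{-j}x)} .$$
Apply (4.2) for $0\le j<n$, in both orders of the arguments. Since $y,z\in[x]_n$, we obtain
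$$\|H_n^s(y,z)^{\pm1}\|\le e^{C_0\Phi^+(x)},\qquad\|H_n^u(f^nx,f^nz)^{\pm1}\|\le e^{C_0\Phi^-(f^nx)} .$$
By (4.3),
$$q_n^+(x)-q_n^-(x)\le4C_0\big(\Phi^+(x)+\Phi^-(f^nx)\big).$$
Since $\mu$ is invariant, it remains to show that $\Phi^\pm<\infty$ almost everywhere.

Choose $k$ such that $g=q_k/k$ satisfies $\int g\,d\mu<\log(1/\theta)$. The function $g$ is Hölder, so the oscillation of $S_jg$ on $j$-cylinders is bounded independently of $j$. With (2.2), this gives $q_j^+\le S_jg+C$ for all $j$ and some constant $C$. Birkhoff's theorem for $f$ and $f^{-1}$ now shows that both series converge almost everywhere.

(b) We first recall the standard proof that $\max_xq_j(x)=o(j)$. Suppose that $q_{n_i}(x^{(i)})\ge\varepsilon n_i$ with $\varepsilon>0$ and $n_i\to\infty$. Let $\rho$ be a weak-$*$ limit of the empirical measures of these orbit segments. It is invariant, and (2.2) gives $\frac1k\int q_k\,d\rho\ge\varepsilon$ for all $k$. By bounded convergence some ergodic component of $\rho$ has $\lambda>0$, a contradiction.

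So the right-hand sides of (4.2) are at most $C\theta^{j/2}$. The maps $H_j^s$ and $H_j^u$ are therefore uniformly bounded, and they form uniformly Cauchy sequences. The same holds for their inverses. Each map has compact image, so the union of all the images is totally bounded in $(GL(V),d)$. Let $\mathcal H$ be its closure, and use (4.3). $\square$

## 5. Proofs of Theorems A and B

**Proof of Theorem A.** Assume $(*)$. Every small set is uniformly quasiconformal, so there is $R$ with $\mu\{q_n^-\le R\}\ge c$ for $n\in\mathcal N$.

If $\lambda(\mu)>0$, Lemma 2 would give $q_n^-\to\infty$ almost everywhere, contradicting this bound. So $\lambda(\mu)=0$. By Lemma 3(a) and Proposition 1,
$$\sup\{q_n^-(x):x\in\Sigma,\ n\in\mathcal N\}<\infty .$$
This holds at every point. So Lemma 2 now gives $\lambda(\rho)=0$ for every ergodic $\rho$. Let $\mathcal H$ be the compact set of Lemma 3(b).

Choose one value in $\Omega$ for each cylinder occurring in $(*)$. This gives a countable set $\Omega_0\subset\Omega$ for which $(*)$ still holds. Let $\Gamma$ consist of the elements of $\Omega_0\cup A(\Sigma)\cup\mathcal H\cup\{I\}$ and their inverses. Then $\Gamma$ is small and $\sigma$-compact. Define
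$$\ell_n(x)=\min\{j\ge0:A^n_x\in\Gamma^j\}\le n .$$
Each product set $\Gamma^j$ is $\sigma$-compact, so $\ell_n$ is Borel. Since $\Gamma$ is symmetric, $(\ell_n)$ is a length cocycle.

Lemma 3(b) gives $\ell_n^+-\ell_n^-\le2$, and $(*)$ gives $\mu\{\ell_n^-\le1\}\ge c$ for $n\in\mathcal N$. By Proposition 1 there is an integer $j$ such that $\ell_n^-\le j$ everywhere for all $n\in\mathcal N$. Thus $\mathcal A(\mathcal N)\subset\Gamma^{j+2}$, which is small. $\square$

We now return to the original system $(X,f)$.

**Proof of Theorem B.** The set $\Lambda=\mathcal A(\mathcal N)$ is small.

(a) By the cocycle identity, every $A_x^n$ is a product of at most $h$ elements of the small set $\Lambda^{\pm1}\cup A(X)^{\pm1}$.

(b) Fix $x\in X$ and $m\ge0$. By topological mixing there are $z_i\to p$ and $n_i\in\mathcal N$ with $f^{n_i}z_i\to x$. Put $T_i=A^{n_i}_{f^mz_i}$ and $R_i=A^{n_i}_{z_i}$; both lie in $\Lambda$. The identity $T_iA^m_{z_i}=A^m_{f^{n_i}z_i}R_i$ gives
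$$T_iA_p^mR_i^{-1}=A^m_{f^{n_i}z_i}\cdot R_i\big[(A^m_{z_i})^{-1}A^m_p\big]R_i^{-1}.$$
The bracket tends to $I$ and $Q(R_i)$ is bounded, so the right-hand side tends to $A_x^m$. Hence $A_x^m$ lies in the closure of $\Lambda\,\{A_p^n:n\ge0\}\,\Lambda^{-1}$. This closure is small and independent of $x$ and $m$. Negative times follow by taking inverses.

(c) In finite dimension (B), (S) and (K) coincide. Take $p=f^kp$ and $T=A^k_p$. For $n\in\mathcal N$ the operator $T^n=A_p^{kn}$ lies in the small set $\Lambda^k$.

In case (B), $\|T^{\pm n}\|$ is thus bounded along an infinite sequence. By the Jordan form, $T$ is diagonalizable over $\mathbb C$ with eigenvalues of modulus one, so its powers form a bounded set. In case (Q), the same argument applies to $T'=|\det T|^{-1/\dim V}\,T$, since $\|T'^{\pm n}\|\le Q(T^n)$. In both cases $\{A^n_p:n\ge0\}$ is small, and (b) applies. $\square$

## 6. Invariant norms

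We take a supremum over all pseudo-orbits, with a penalty for the jumps. For real-valued functions this method is due to Bousch [Bou] and to Su, Thieullen and Yu [STY].

The map $f$ is bi-Lipschitz on $X$ and has the shadowing property. There are also $\varepsilon_0,D>0$ and $0<\gamma<1$ such that, if $\operatorname{dist}(f^jx,f^jy)\le\varepsilon_0$ for $|j|\le m$, then
$$\operatorname{dist}(x,y)\le D\gamma^m\big(\operatorname{dist}(f^{-m}x,f^{-m}y)+\operatorname{dist}(f^mx,f^my)\big).\tag{6.1}$$
See [KH, §§6.4, 18.1]. For subshifts these facts are immediate.

For a finite sequence $\xi=(x_0,\dots,x_{n-1})$ of points of $X$, put
$$A_\xi=A(x_{n-1})\cdots A(x_0),\qquad J(\xi)=\sum_{i=1}^{n-1}\operatorname{dist}(fx_{i-1},x_i)^\beta .$$

**Lemma 4.** *If $\|A_x^n\|\le M$ for all $x$ and all $n\ge0$, then there are $C,L\ge1$ with $\|A_\xi\|\le Ce^{LJ(\xi)}$ for every $\xi$.*

*Proof.* Fix $m\ge1$ with $(D\gamma^m)^\beta\le1/4$. Extend $\xi$ by the backward orbit of $x_0$ and the forward orbit of $x_{n-1}$. Put $\delta_i=\operatorname{dist}(fx_{i-1},x_i)$ for $i\in\mathbb Z$. Since $f$ is bi-Lipschitz, there is $C_1$, independent of $\xi$, with
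$$\operatorname{dist}(f^jx_i,x_{i+j})\le C_1\sum_{|s-i|\le m}\delta_s\qquad(|j|\le m).$$
Choose $\delta>0$ such that $C_1(2m+1)\delta\le\varepsilon_0/2$ and every pseudo-orbit with jumps at most $\delta$ is $\varepsilon_0/2$-shadowed in $X$.

Suppose first that all $\delta_i\le\delta$. Let $y$ be a shadowing point, and put $e_i=\operatorname{dist}(x_i,f^iy)\le\varepsilon_0/2$. Applying (6.1) to $x_i$ and $f^iy$ gives
$$e_i^\beta\le\tfrac14\Big(e_{i-m}^\beta+e_{i+m}^\beta+2C_1^\beta\sum_{|s-i|\le m}\delta_s^\beta\Big).$$
Sum over $0\le i<n$ and absorb the terms $e_i^\beta$ with $0\le i<n$ into the left-hand side. This gives
$$\sum_{i=0}^{n-1}e_i^\beta\le m\varepsilon_0^\beta+C_1^\beta(2m+1)J(\xi).$$
Now apply (2.3) with $T_i=A(f^iy)$ and $E_i=A(x_i)-A(f^iy)$. Since $A$ is $\beta$-Hölder, we get $\|A_\xi\|\le C_2e^{C_2J(\xi)}$ with $C_2\ge1$ independent of $\xi$.

In general, cut $\xi$ at the jumps larger than $\delta$. There are at most $J(\xi)/\delta^\beta$ of them, so $\|A_\xi\|\le C_2^{1+J(\xi)/\delta^\beta}e^{C_2J(\xi)}$. $\square$

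**Proof of Theorem C.** (a) Define
$$|v|_x=\max\Big\{\|v\|,\ \sup_{\xi=(x_0,\dots,x_{n-1})}e^{-L(\operatorname{dist}(x,x_0)^\beta+J(\xi))}\|A_\xi v\|\Big\}.$$
By Lemma 4 this is a norm, and $\|v\|\le|v|_x\le C\|v\|$. Since $\operatorname{dist}^\beta$ is a metric, $|v|_x\le e^{L\operatorname{dist}(x,y)^\beta}|v|_y$. So the family is $\beta$-Hölder.

Every term in the definition of $|A(x)v|_{fx}$ also occurs in the definition of $|v|_x$. The term $\|A(x)v\|$ comes from the sequence $(x)$, and the term indexed by $\xi$ comes from $(x,\xi)$. Hence $|A(x)v|_{fx}\le|v|_x$.

(b) Let $p=f^kp$, and suppose $T=A_p^k$ is weakly recurrent. By (a),
$$|T^jv|_p\le|A(p)v|_{fp}\le|v|_p\qquad(j\ge1).$$
Closed balls of $|\cdot|_p$ are weakly closed. So if $v$ lies in the weak closure of $\{T^jv:j\ge1\}$, then $|v|_p\le|A(p)v|_{fp}$, and equality holds. Such $v$ are dense in $V$ and such $p$ are dense in $X$. By continuity, equality holds for all vectors and all points.

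Finally, suppose $\mathcal A(\mathbb Z)$ is strongly precompact, and let $T$ be any periodic return operator. For each $v$ there is a convergent subsequence $T^{j_i}v$ with $j_1<j_2<\cdots$. The operators $T^{-j_i}$ are uniformly bounded, so $T^{j_{i+1}-j_i}v\to v$. Hence $T$ is weakly recurrent. Periodic points are dense, so the hypothesis of (b) holds. $\square$

**Proof of the Corollary.** Condition 1 of Theorem A holds in the sense (K), with $\Omega=\{I\}$ and a suitable $\mathcal N$. If $f^kp=p$ and $A_p^k=I$, then $\{A_p^n:n\ge0\}$ is finite. So $\mathcal A(\mathbb Z)$ is precompact by Theorem B(b), and Theorem C gives the invariant norms.

Every periodic return operator generates a group with compact closure. If $G$ has no nontrivial compact subgroup, all these operators therefore equal $I$. By the Livšic theorem of Grabarnik and Guysinsky [GG], a Hölder $GL(V)$-cocycle with trivial periodic data is a Hölder coboundary. $\square$

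## 7. Sharpness: proof of Theorem D

**(a)** Choose positive integers $N_1<N_2<\cdots$ such that $\varepsilon_n\le(k!)^{-2}$ for $n\ge N_k$. Put $r_k=4k^2N_k$. Let $R(\tau)$ be the rotation of the plane by the angle $2\pi\tau$, and let $C_k=\operatorname{diag}(k,1)$. On the Hilbert sum of countably many planes, define
$$\Omega_0=\Big\{\bigoplus_{k\ge1}C_kR(\tau_k)C_k^{-1}\ :\ |\tau_k|\le k^{-2}\Big\},\qquad T=\bigoplus_{k\ge1}C_kR(1/r_k)C_k^{-1}\in\Omega_0 .$$
We have $\|C_k(R(\tau)-R(\tau'))C_k^{-1}\|\le2\pi k|\tau-\tau'|$. So $\Omega_0$ is a continuous image of $\prod_k[-k^{-2},k^{-2}]$ in $GL(V)$, and is compact. Let $\Omega=\Omega_0\{I,T,T^{-1}\}$.

Use the alphabet $\{-1,1\}$ and put $A(x)=T^{x_0}$. For $j=r_k/4$, the $k$-th block of $T^j$ and its inverse both have norm $k$. So $Q(T^j)$ is unbounded. Every $T^j$ with $|j|\le n$ and $j\equiv n\pmod 2$ occurs as some $A^n_x$, and $Q(T^{j+1})\ge Q(T^j)/Q(T)$. Hence $\max_xQ(A_x^n)\to\infty$.

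Now let $N_K\le n<N_{K+1}$ and $m=\lfloor n/2\rfloor$. Under $\nu_n$ the symbols $p_0,\dots,p_{n-1}$ are independent fair signs. So
$$Y=p_0+\dots+p_{m-1}\qquad\text{and}\qquad Y'=-(p_m+\dots+p_{2m-1})$$
are independent and identically distributed. Partition $(\mathbb R/\mathbb Z)^K$ into $(K!)^2$ boxes with side lengths $k^{-2}$, $1\le k\le K$. By the Cauchy–Schwarz inequality, the points $(Y/r_k)_{k\le K}$ and $(Y'/r_k)_{k\le K}$ lie in the same box with probability at least $(K!)^{-2}\ge\varepsilon_n$.

On this event, $(Y-Y')/r_k$ is within $k^{-2}$ of an integer for each $k\le K$. The same holds for $k>K$, because $|Y-Y'|\le n<N_k$. Hence $T^{Y-Y'}\in\Omega_0$, and $A^n_p\in\Omega$.

**A construction for (b) and (c).** Let $G$ be a countably infinite group, with word length $|\cdot|$ for a symmetric generating set that may be infinite. Take the Hilbert space with orthogonal basis $(\delta_h)_{h\in G}$, where $\|\delta_h\|=e^{|h|}$. The translations $L_g\delta_h=\delta_{gh}$ satisfy
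$$\|L_g\|=\sup_he^{|gh|-|h|}=e^{|g|}.$$

**(b)** Take $G=\mathbb Z$ with generating set $\pm\mathcal N\cup\{\pm1\}$, and the constant cocycle $A=L_1$. Then $\|(A^n_x)^{\pm1}\|\le e$ for $n\in\mathcal N$. The word length is unbounded because $\mathcal N$ is not a basis. Hence $Q(A^n_x)$ is unbounded.

**(c)** Take the free group $G$ on $u,w$. Let the generating set consist of all positive words and their inverses. The reduced form of a product of $j\ge1$ generators has at most $j-1$ changes of sign in its exponents, since cancellation cannot increase their number. So $|(uw^{-1})^k|\ge2k$, and $\{L_g:g\in G\}$ is unbounded.

Use the alphabet $\{u,w\}$ and put $A(x)=L_{x_0}$. Every $A_x^n$ equals $L_g$ for some $g$ with $|g|\le1$, so $\mathcal A(\mathbb Z)$ is bounded.

Suppose $|\cdot|_x$ is a continuous invariant family of norms. Whenever $A^n_x=A^n_y$, the distance between $|\cdot|_x$ and $|\cdot|_y$ equals the distance between $|\cdot|_{f^nx}$ and $|\cdot|_{f^ny}$. If $x_i=y_i$ for all $i\ge0$, let $n\to+\infty$; uniform continuity gives $|\cdot|_x=|\cdot|_y$. If $x_i=y_i$ for all $i<0$, letting $n\to-\infty$ gives the same conclusion.

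Any two points are joined by one step of each kind, so the family is a single norm. Both $L_u$ and $L_w$ preserve this norm, and hence so does every $L_g$. This contradicts the unboundedness of $\{L_g\}$. $\square$

## References

[BG] J. Bochi, E. Garibaldi, *Extremal norms for fiber-bunched cocycles*, arXiv:1808.02804.

[Bou] T. Bousch, *Le lemme de Mañé–Conze–Guivarc'h pour les systèmes amphi-dynamiques rectifiables*, Ann. Fac. Sci. Toulouse Math. 20 (2011).

[Bow] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470, Springer, 1975.

[Bu] C. Butler, *Measurable rigidity of the cohomological equation for linear cocycles over hyperbolic systems*, arXiv:1510.07719.

[C] I. Csiszár, *On infinite products of random elements and infinite convolutions of probability distributions on locally compact groups*, Z. Wahrsch. Verw. Gebiete 5 (1966).

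[DMR] C. Dilsavor, J. Marshall Reber, *A positive proportion Livshits theorem*, arXiv:2304.01372.

[GG] G. Grabarnik, M. Guysinsky, *Livšic theorem for Banach rings*, arXiv:1408.5639.

[K] B. Kalinin, *Livšic theorem for matrix cocycles*, Ann. of Math. 173 (2011).

[KH] A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge University Press, 1995.

[KS] B. Kalinin, V. Sadovskaya, *Boundedness, compactness, and invariant norms for Banach cocycles over hyperbolic systems*, Proc. Amer. Math. Soc. 146 (2018), 3801–3812; arXiv:1608.05758.

[KS1] B. Kalinin, V. Sadovskaya, *Linear cocycles over hyperbolic systems and criteria of conformality*, J. Mod. Dyn. 4 (2010).

[KS2] B. Kalinin, V. Sadovskaya, *Periodic approximation of Lyapunov exponents for Banach cocycles*, arXiv:1608.05757.

[LW] R. de la Llave, A. Windsor, *Livšic theorems for non-commutative groups including diffeomorphism groups and results on the existence of conformal structures for Anosov systems*, Ergodic Theory Dynam. Systems 30 (2010).

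[STY] X. Su, P. Thieullen, W. Yu, *Lipschitz sub-actions for locally maximal hyperbolic sets of a $C^1$ map*, arXiv:2107.08776.

[V] M. Viana, *Almost all cocycles over any hyperbolic system have nonvanishing Lyapunov exponents*, Ann. of Math. 167 (2008).

[ZC] R. Zou, Y. Cao, *Livšic theorems for Banach cocycles: existence and regularity*, arXiv:2004.00928.
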